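\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\nat}{\mathbb N}
\newcommand{\Sig}{\mathrm{\Sigma}^1_1}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\wb}{\approx_{\mathsf w}}
\newcommand{\bb}{\approx_{\mathsf b}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\reg}{\mathsf{r}}

\begin{document}

\title{The Degree of Undecidability of\\ Weak Bisimilarity on One-Counter Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weak Bisimilarity on One-Counter Nets}
\institute{}
\maketitle

\begin{abstract}
A one-counter net is a finite automaton with one non-negative counter
that cannot be tested for zero. Mayr proved in 2003 that weak
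bisimilarity of such nets is undecidable. This left its degree open,
anywhere between the first level of the arithmetical hierarchy and the
class $\Sig$ of the analytical hierarchy.

We prove that the problem is $\Sig$-complete. The same holds for
branching bisimilarity, and one fixed normed net suffices for both. More
precisely, the sets of counter values at which a state of a net is
equivalent to a given configuration are exactly the $\Sig$ sets. As a
consequence, the approximants of weak bisimilarity on a one-counter net
need not converge before the Church--Kleene ordinal.
\end{abstract}

\section{Introduction}

An undecidability proof rules out an algorithm, but it does not say how
much can be salvaged. If a behavioural equivalence belongs to the class
$\mathrm{\Pi}^0_1$, then every inequivalence has a finite witness that a
search will find. If it belongs to a higher level of the
\emph{arithmetical hierarchy}, it can still be expressed by quantifying
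over finite objects. The usual definition of bisimilarity quantifies
over an infinite object, a bisimulation, and so it only yields the class
$\Sig$ of the \emph{analytical hierarchy}. Completeness for $\Sig$,
often called \emph{high undecidability}, means that this quantifier
cannot be removed.

\emph{One-counter nets} are among the simplest systems with infinitely
many configurations. They have a finite control and one counter, which
can be incremented and decremented but not tested for zero. They can be
viewed as Petri nets with one unbounded place, and as pushdown automata
with one stack symbol. Some of their steps may be silent. \emph{Weak
bisimilarity}~\cite{Milner} and \emph{branching bisimilarity}~\cite{GW}
are the two standard equivalences that abstract from silent steps.

\paragraph{Our Contribution}

We determine the degree of undecidability of both equivalences on
one-counter nets. We show that:
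\begin{itemize}
\item a set $S\subseteq\nat$ is in $\Sig$ if and only if it has the form
  $\{n \mid p(n)\approx q(0)\}$ for states $p,q$ of a one-counter net,
  where $\approx$ is either equivalence (Theorem~\ref{thm:sets});
\item both equivalences are $\Sig$-complete, already on one fixed normed
  net, and every relation between them is $\Sig$-hard
  (Theorem~\ref{thm:main});
\item on this net the approximants of weak bisimilarity converge exactly
  at $\CK$, the least non-computable ordinal
  (Corollary~\ref{cor:ordinal}).
\end{itemize}

\begin{figure}[h!]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{1.5ex}
\begin{tabular}{|l|l|c|}
\hline
 & earlier results & this paper\\
\hline
strong bisimilarity & PSPACE-complete \cite{BGJ,Srba09} & \\
\hline
weak simulation & PSPACE-complete \cite{HLMT} & \\
\hline
weak bisimilarity & undecidable \cite{Mayr} & $\Sig$-complete\\
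\hline
branching bisimilarity & undecidable \cite{Yin} & $\Sig$-complete\\
\hline
\end{tabular}
\end{center}
\caption{Comparing configurations of one-counter nets}
\label{fig:results}
\end{figure}

High undecidability of weak bisimilarity is known for richer models.
Jan\v{c}ar~\cite{Jancar} showed that the problem is not arithmetical for
Petri nets. Srba~\cite{Srba04} and Jan\v{c}ar and Srba~\cite{JS04,JS08}
proved $\Sig$-completeness for Petri nets, pushdown automata and the
process algebra PA. For one-counter nets the closest work is that of
Mayr~\cite{Mayr}, who proved undecidability by simulating Minsky
machines on G\"odel numbers. Yin et al.~\cite{Yin} obtained
undecidability of branching bisimilarity. To our knowledge, no lower
bound beyond the first level of the arithmetical hierarchy was known for
either problem, even with zero tests. Figure~\ref{fig:results} gives an
overview. Our lower bound implies those for Petri nets and for pushdown
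automata.

The known proofs of high undecidability let one player of the
bisimulation game choose an arbitrarily large number and store it next
to the data of a running computation, in another place of the Petri net
or on top of the stack. A one-counter net can choose a large number by a
silent loop, but in doing so it overwrites the only counter. The new
ingredient of this paper, Lemma~\ref{lem:scan}, removes this obstacle.
It provides a state whose behaviour reveals the distance from the
counter value to the preceding power of two, and nothing else. A jump
from $m$ to $2^y+m$ can then be verified although $y$ is arbitrary.

The other ingredients are adapted from earlier work.
Sections~\ref{sec:simple} and~\ref{sec:programs} put the technique of
Defender's forcing~\cite{Jancar,JS08}, and Mayr's method of guessing a
counter value silently and checking it by counting, into a form that can
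be applied repeatedly. The final reduction is a loop that picks a number
and checks it by a terminating computation. This is a standard route to
high undecidability; see Harel~\cite{Harel}, and Endrullis, Geuvers and
Zantema~\cite{EGZ} for a version in term rewriting.

\section{Preliminaries}

\subsection*{Transition systems and bisimilarity}

A \emph{labelled transition system} consists of a set of
\emph{configurations} and a set of \emph{steps} $x\step{a}y$, where $a$
is an \emph{action}. The action $\tau$ is called \emph{silent}. We write
$\Longrightarrow$, and also $\wstep{\tau}$, for the reflexive and
transitive closure of $\step{\tau}$. For $a\ne\tau$ we write
$x\wstep{a}y$ if $x\Longrightarrow x'\step{a}y'\Longrightarrow y$ for
some $x',y'$.

\begin{definition}\normalfont
Let $R$ be a symmetric relation on configurations. It is a
\begin{itemize}
\item \emph{strong bisimulation} if, whenever $x\mathrel Ry$ and
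  $x\step{a}x'$, there is a step $y\step{a}y'$ with $x'\mathrel Ry'$;
\item \emph{weak bisimulation} if, whenever $x\mathrel Ry$ and
  $x\step{a}x'$, there is $y'$ with $y\wstep{a}y'$ and $x'\mathrel Ry'$;
\item \emph{branching bisimulation} if, whenever $x\mathrel Ry$ and
  $x\step{a}x'$, either $a=\tau$ and $x'\mathrel Ry$, or
  $y\Longrightarrow y''\step{a}y'$ with $x\mathrel Ry''$ and
  $x'\mathrel Ry'$.
\end{itemize}
The largest relations of these kinds are \emph{strong bisimilarity},
\emph{weak bisimilarity}~$\wb$ and \emph{branching bisimilarity}~$\bb$.
\end{definition}

All three are equivalence relations, and ${\bb}\subseteq{\wb}$. If
$x\wb y$ and $x\wstep{a}x'$, then $y\wstep{a}y'$ for some $y'\wb x'$.
Two configurations are strongly bisimilar if and only if, for every
action $a$, their $a$-successors represent the same set of strong
bisimilarity classes. For these facts see~\cite{Milner,GW,Basten}.

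\subsection*{One-counter nets}

\begin{definition}\normalfont
A \emph{one-counter net}, or \emph{net}, consists of a finite set of
\emph{states} and a finite set of \emph{rules} $p\step{a,d}q$, where
$p,q$ are states, $a$ is an action and $d\in\{-1,0,1\}$. Its
configurations are the pairs $p(n)$ of a state $p$ and a number
$n\in\nat=\{0,1,\dots\}$. The rule $p\step{a,d}q$ gives a step
$p(n)\step{a}q(n+d)$ whenever $n+d\ge0$. The net is \emph{normed} if
every configuration can reach a configuration $q(0)$ that has no steps.
\end{definition}

The \emph{weak} (or \emph{branching}) \emph{bisimilarity problem} asks,
for a net and two of its configurations $x,y$, whether $x\wb y$ (or
$x\bb y$).

\subsection*{Counter machines}

A \emph{counter machine} is a finite deterministic program with counters
ranging over $\nat$. An instruction either increments a counter, or
branches on whether a counter is zero and decrements it if it is not.

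\begin{lemma}[\cite{Minsky,Schroeppel}]\label{lem:minsky}
For every total computable $\varphi:\nat\to\nat$ there is a machine with
three counters that, started with values $(y,0,0)$, halts with values
$(\varphi(y),0,0)$.
\end{lemma}

\subsection*{The analytical hierarchy}

Finite objects are identified with their numerical codes. A set is in
$\Sig$ if it has the form $\{n\mid\exists X\subseteq\nat.\ \psi(n,X)\}$,
where $\psi$ is a formula of arithmetic that quantifies over numbers
only. Hardness and completeness refer to computable many-one reductions.
A set is \emph{hyperarithmetical} if both it and its complement are in
$\Sig$. We use the following classical results~\cite{Rogers,Hinman}.

\begin{lemma}\label{lem:classical}\leavevmode
\begin{enumerate}[(i)]
\item For every $S\in\Sig$ there is a decidable predicate $R$ such that
  $n\in S$ if and only if there is an infinite sequence of numbers all
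  of whose non-empty finite prefixes $\sigma$ satisfy $R(n,\sigma)$.
\item There are $\Sig$-complete sets, and none of them is
  hyperarithmetical.
\item Let $\Phi$ be an arithmetically definable monotone operator on
  subsets of $\nat$. Iterate $\Phi$ starting from $\nat$, taking
  intersections at limit ordinals. Then the greatest fixed point is
  reached at stage $\CK$ at the latest, and every stage below $\CK$ is
  hyperarithmetical.
\end{enumerate}
\end{lemma}

\section{Weak and Branching Bisimilarity on Simple Nets}\label{sec:simple}

We use silent steps in only two ways. This lets us treat both
equivalences at once, as strong bisimilarity in a system without silent
steps.

\begin{definition}\normalfont\label{def:simple}
A net is \emph{simple} if each state is of one of three kinds.
\begin{itemize}
\item A \emph{hub} $h$ has its own action $a_h\ne\tau$, different for
  different hubs, and a non-empty set $L_h$ of plain states. Its rules
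  are
  \[
    h\step{\tau,1}h,\qquad h\step{\tau,-1}h,\qquad
    h\step{a_h,0}t\quad\text{for }t\in L_h .
  \]
\item A \emph{filter} $f$ has a hub $h$ and a plain state $q$, its
  \emph{argument}. Its rules are
  \[
    f\step{\tau,0}h,\qquad f\step{a_h,0}q .
  \]
\item The rules of a \emph{plain} state carry pairwise distinct actions,
  none of which is $\tau$ or the action of a hub. They may lead to
  states of any kind.
\end{itemize}
The configurations of $h$ and of the filters with hub $h$ are said to
\emph{belong to}~$h$.
\end{definition}

\begin{definition}\normalfont
The \emph{flattening} of a simple net is the following transition system
on the same configurations. Plain configurations keep their steps. A
configuration that belongs to $h$ has an $a_h$-step to $t(k)$ for every
$t\in L_h$ and every $k\in\nat$. A configuration $f(n)$ of a filter with
hub $h$ and argument $q$ has, in addition, an $a_h$-step to $q(n)$.
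There are no other steps.

We write $\sim$ for strong bisimilarity in the flattening. The
configuration $f(n)$ is \emph{absorbed} if $q(n)\sim t(k)$ for some
$t\in L_h$ and $k\in\nat$.
\end{definition}

All configurations of a hub $h$ have the same steps in the flattening.
We therefore write $x\sim h$ if $x\sim h(n)$ for one, and hence for
every, $n$.

\begin{lemma}\label{lem:local}
In a simple net the following hold.
\begin{enumerate}[(i)]
\item Two plain configurations are related by $\sim$ if and only if they
  enable the same actions and, for each of these actions, their
  successors are related by $\sim$.
\item If $f$ is a filter with hub $h$, then $f(n)\sim h$ if and only if
  $f(n)$ is absorbed.
\item Let $f,f'$ be filters with the same hub and with arguments $q,q'$.
  If neither $f(m)$ nor $f'(k)$ is absorbed, then $f(m)\sim f'(k)$ if
  and only if $q(m)\sim q'(k)$.
\end{enumerate}
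\end{lemma}

\begin{proof}
Compare the sets of $\sim$-classes of successors. A plain configuration
has at most one successor for each action. The set for $f(n)$ is the set
for its hub together with the class of $q(n)$, and this class is new
exactly when $f(n)$ is not absorbed. \qed
\end{proof}

\begin{lemma}\label{lem:flat}
On a simple net the relations $\sim$, $\bb$ and $\wb$ coincide.
\end{lemma}

\begin{proof}
Since ${\bb}\subseteq{\wb}$, two inclusions suffice.

We first show that $\sim$ is a branching bisimulation of the net. Let
$x\sim y$. In the flattening, $a_h$ is enabled exactly at the
configurations that belong to $h$. So either $x,y$ are both plain, and
their steps match directly, or both belong to one hub $h$. In the second
case a step $x\step{\tau}x'$ leads to a configuration of $h$. It is
matched by any $\tau$-step of $y$, and $y$ has such a step. Now consider
a step $x\step{a_h}x'$ of the net. If $x\sim h$, then $x'\sim t(k)$ for
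some $t\in L_h$ and $k\in\nat$. The step is matched by
$y\Longrightarrow h(k)\step{a_h}t(k)$, since $x\sim h(k)$. If
$x\not\sim h$, then $x$ and $y$ are filter configurations that are not
absorbed. By Lemma~\ref{lem:local}(iii) the step is matched by the
$a_h$-step of $y$.

Next we show that $\wb$ is a strong bisimulation of the flattening. Let
$x\wb y$. A move $\wstep{a_h}$ is possible exactly at the configurations
that belong to $h$, so again both are plain or both belong to one hub
$h$. In the second case their steps in the flattening are precisely
their moves $\wstep{a_h}$ in the net, because plain states have no
silent rules. Hence these steps match.

Let $x,y$ be plain and $x\step{a}x'$. Then $y$ has an $a$-successor
$y'$, and both successors are unique. Matching the two steps against
each other gives
\[
  y'\Longrightarrow y''\wb x'
  \qquad\text{and}\qquad
  x'\Longrightarrow x''\wb y'
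\]
for some $x'',y''$. Every step of $x'$ is weakly matched from $y''$, and
therefore from $y'$, and symmetrically. Thus
${\wb}\cup\{(x',y'),(y',x')\}$ is a weak bisimulation, and $x'\wb y'$.
\qed
\end{proof}

\begin{remark}\label{rem:extend}
We build simple nets in stages. We take disjoint unions, renaming hub
actions apart, and we add new states without changing the rules of the
old ones. Neither operation changes $\sim$ on the configurations of a
net constructed earlier.

We write $[p_1,\dots,p_s]$ for a new plain state with one rule for each
$i=1,\dots,s$. This rule has action $i$, leaves the counter unchanged and
leads to $p_i$. If an entry is written $p_i^-$, its rule decrements the
counter instead.
\end{remark}

\section{Tests and Programs}\label{sec:programs}

\begin{definition}\normalfont
A relation $T\subseteq\nat^2$ is a \emph{test} if there are states $u,v$
of a simple net with $T=\{(m,k)\mid u(m)\sim v(k)\}$. We then say that
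$(u,v)$ \emph{realizes} $T$. A set $A\subseteq\nat$ is \emph{definable}
if $A=\{n\mid p(n)\sim h\}$ for a state $p$ and a hub $h$ of a simple
net. It is \emph{bidefinable} if $A$ and $\nat\setminus A$ are both
definable.
\end{definition}

\begin{lemma}\label{lem:tests}
The following relations are tests:
\begin{enumerate}[(i)]
\item the \emph{linear} relations
  $\{(m,k)\mid\alpha m+\gamma=\beta k+\delta\}$ for
  $\alpha,\beta,\gamma,\delta\in\nat$, which include the identity and
  $\nat^2$;
\item $A\times\nat$ and $\nat\times A$ for every definable set $A$;
\item the intersection of two tests.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix an action $b$ and take plain states $c_{i,j}$ with the
rules
\[
  c_{i,j}\step{b,0}c_{i,j-1}\quad(j>0),\qquad\quad
  c_{i,0}\step{b,-1}c_{i,i-1}\quad(i>0).
\]
The configuration $c_{i,j}(n)$ makes exactly $in+j$ steps and then
stops. So $(c_{\alpha,\gamma},c_{\beta,\delta})$ realizes the relation,
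and only finitely many states are reachable from this pair. For (ii), if
$p$ and $h$ define $A$, use $(p,h)$ and $(h,p)$. For (iii), if $(u,v)$
and $(u',v')$ realize the two tests, use $([u,u'],[v,v'])$. \qed
\end{proof}

Tests serve as the instructions of nondeterministic programs with one
register.

\begin{definition}\normalfont
A \emph{program} is a finite directed multigraph whose edges are
labelled by tests. Its vertices are called \emph{locations}. There is a
\emph{move} $(\ell,m)\to(\ell',k)$ if some edge from $\ell$ to $\ell'$
has a label containing $(m,k)$. A \emph{run} is a sequence of
consecutive moves. We write $\Inf(\ell)$ for the set of all $m$ such
that an infinite run starts in $(\ell,m)$.
\end{definition}

\begin{lemma}\label{lem:program}
For every program there is a simple net with a hub $h$, and a state
$p_\ell$ for each location $\ell$, such that
\[
  p_\ell(m)\sim h\iff m\in\Inf(\ell).
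\]
\end{lemma}

\begin{proof}
We may assume that the program has an edge. Split each edge with label
$T$ into an edge labelled by the identity, leading to a fresh location,
followed by an edge labelled by $T$. This preserves $\Inf(\ell)$ for the
original locations. Now all edges that leave a location carry the same
label. Hence there is a simple net with states $u_\ell$ and $v_e$ such
that the label of each edge $e$ leaving $\ell$ is realized by
$(u_\ell,v_e)$.

Take distinct fresh actions $b$ and $b_\ell$. For every location $\ell$
and every edge $e$ from $\ell$ to $\ell'$ add plain states $q_\ell$ and
$t_e$ with the rules
\[
  q_\ell\step{b_\ell,0}u_\ell,\qquad q_\ell\step{b,0}h,\qquad
  t_e\step{b_\ell,0}v_e,\qquad t_e\step{b,0}p_{\ell'} .
\]
Here $h$ is a new hub with $L_h=\{t_e\mid e\text{ an edge}\}$, and
$p_\ell$ is a new filter with hub $h$ and argument $q_\ell$.

Suppose $p_\ell(m)\sim h$. By Lemma~\ref{lem:local} we have
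$q_\ell(m)\sim t_e(k)$ for some $e$ and $k$. These configurations enable
the same actions, so $e$ leaves $\ell$; let $\ell'$ be its target.
Comparing successors gives $u_\ell(m)\sim v_e(k)$ and
$p_{\ell'}(k)\sim h$. We have found a move $(\ell,m)\to(\ell',k)$ after
which the assumption holds again. Repeating the argument yields an
infinite run.

For the converse, let $B$ be the least symmetric relation that contains
$\sim$ and
\begin{enumerate}[(a)]
\item the pairs $(p_\ell(m),h(n))$ with $m\in\Inf(\ell)$ and $n\in\nat$;
\item the pairs $(q_\ell(m),t_e(k))$ where $e$ leads from $\ell$ to
  $\ell'$, its label contains $(m,k)$, and $k\in\Inf(\ell')$.
\end{enumerate}
In a pair (a) both sides have the same steps in the flattening, except
for the step from $p_\ell(m)$ to $q_\ell(m)$. The first move of an
infinite run from $(\ell,m)$ provides a step from $h(n)$ that matches it
and gives a pair (b). In a pair (b), the $b_\ell$-successors are related
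by $\sim$, and the $b$-successors form the converse of a pair (a). So
$B$ is a strong bisimulation of the flattening, and $B\subseteq{\sim}$.
\qed
\end{proof}

\begin{corollary}\label{cor:common}
Any finitely many definable sets can be defined in one simple net with
respect to one hub.
\end{corollary}

\begin{proof}
For each of the sets $A_i$ take a location $\ell_i$ with a single edge,
labelled $A_i\times\nat$, to a location that has a loop labelled by the
identity. Then $\Inf(\ell_i)=A_i$. Apply Lemma~\ref{lem:program}. \qed
\end{proof}

\begin{remark}\label{rem:code}
We describe programs by instructions on a register $\reg$. A
\emph{fragment} is a program with an entry and an exit location. Linear
tests give the assignments $\reg:=\alpha\reg+\gamma$ and
$\reg:=\reg-\delta$, where the latter gets stuck if $\reg<\delta$. The
edges $m=\beta k+\delta$ for $0\le\delta<\beta$ divide by $\beta$ and
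branch on the remainder. The old value can then be restored by
$\reg:=\beta\reg+\delta$. Likewise, the edges $m=0$ and $m=k+1$ branch
on whether $\reg=0$, and by repetition we can compare $\reg$ with any
constant. Finally, a program can branch on $\reg\in A$ for a bidefinable
set $A$ without changing $\reg$: intersect the identity with
$A\times\nat$ and with $(\nat\setminus A)\times\nat$.
\end{remark}

For $E\subseteq\nat$ let $Z_E=\{0\}\cup\{2^y\mid y\in E\}$.

\begin{lemma}\label{lem:compute}\leavevmode
\begin{enumerate}[(i)]
\item For every total computable $\varphi$ there is a fragment
  $\mathsf{Comp}_\varphi$ with the following property. If it is entered
  with $\reg=2^yw$, where $w$ is coprime to $30$, then it has exactly
  one maximal run. This run is finite and ends at the exit with
  $\reg=2^{\varphi(y)}w$.
\item If $E$ is decidable, then $Z_E$ is bidefinable.
\end{enumerate}
\end{lemma}

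\begin{proof}
(i) Simulate the machine of Lemma~\ref{lem:minsky}, representing the
counter values $(n_1,n_2,n_3)$ by $\reg=2^{n_1}3^{n_2}5^{n_3}w$. An
increment is a multiplication by the corresponding prime. For a
branching instruction, divide by that prime. If the remainder is zero,
the counter was positive and has now been decremented. Otherwise the
counter is zero, and we restore the register.

(ii) Let $\varphi(y)=0$ for $y\in E$ and $\varphi(y)=1$ otherwise. The
following procedure terminates and decides whether $\reg\in Z_E$. If
$\reg=0$, answer yes. Otherwise, if $3$ or $5$ divides $\reg$, answer
no. Otherwise run $\mathsf{Comp}_\varphi$, and answer yes exactly if the
result is $1$. Attach a loop labelled by the identity to one of the two
answers, and let the other have no outgoing edge. Depending on this
choice, Lemma~\ref{lem:program} defines $Z_E$ or its complement. \qed
\end{proof}

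\section{Unbounded Choice}\label{sec:choice}

To reach $\Sig$ we need a fragment that chooses among infinitely many
values, retains its input, and has no infinite run. Linear tests do not
provide this directly. A linear test that relates $m$ to more than one
$k$ has $\beta=0$, so the new value is unrelated to the old one. A loop
that increases a simulated counter any number of times does retain the
input. However, it can be followed forever, and that already counts as
an infinite run.

We therefore need a state whose behaviour depends on only a part of the
counter value. For a set $Z\subseteq\nat$ with $0\in Z$ define
\[
  \base_Z(n)=\max\{z\in Z\mid z\le n\},\qquad
  \off_Z(n)=n-\base_Z(n).
\]
We would like to count down from $n$ and stop at $\base_Z(n)$. A net
cannot do so, since its rules cannot ask whether the counter is in $Z$.
Instead we let the countdown continue, and use a filter to absorb the
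rest of it once $Z$ is reached.

There is one more difficulty. A state $p$ that defines a set $A$ has a
fixed behaviour on $A$, but outside $A$ its behaviour may reveal the
whole counter value. For this reason we use definitions of both $Z$ and
its complement. Each of them is absorbed wherever its behaviour is not
the fixed one.

\begin{lemma}\label{lem:scan}
Let $Z_1,Z_2$ be bidefinable sets that contain $0$, and let $T$ be a
test. Then the following relation is a test:
\[
  \bigl\{(m,k)\bigm|\off_{Z_1}(m)=\off_{Z_2}(k)\text{ and }
  (\base_{Z_1}(m),\base_{Z_2}(k))\in T\bigr\}.
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:common} and Remark~\ref{rem:extend} there is a
simple net with a hub $h$ and states $s_i,p_i,\bar p_i$ for $i=1,2$ such
that $(s_1,s_2)$ realizes $T$ and
\[
  p_i(n)\sim h\iff n\in Z_i,\qquad
  \bar p_i(n)\sim h\iff n\notin Z_i .
\]
For $i=1,2$ add the plain states
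\begin{align*}
  q_i &= [\,p_i,\ h,\ s_i\,], &
  t_i &= [\,p_i,\ \bar p_i,\ s_i\,], &
  v_i &= [\,f_i,\ f'_i\,],\\
  q'_i &= [\,\bar p_i,\ h,\ v_i^-\,], &
  t'_i &= [\,\bar p_i,\ p_i,\ v_i^-\,].
\end{align*}
Here $f_i$ and $f'_i$ are new filters with arguments $q_i$ and $q'_i$.
All four filters have the same new hub $g$, with
$L_g=\{t_1,t'_1,t_2,t'_2\}$. We claim that
\begin{equation}\label{eq:absorb}
  f_i(n)\text{ is absorbed}\iff n\notin Z_i,\qquad
  f'_i(n)\text{ is absorbed}\iff n\in Z_i .
\end{equation}

Note that for every $t\in L_g$ and $k\in\nat$, exactly one of the
successors of $t(k)$ under the actions $1$ and $2$ is bisimilar to $h$.

Let $n\in Z_i$, so that $p_i(n)\sim h$. Then $q'_i(n)\sim t'_i(n)$ by
Lemma~\ref{lem:local}(i). This includes the case $n=0$, where action $3$
is disabled on both sides. Hence $f'_i(n)$ is absorbed. On the other
hand, the successors of $q_i(n)$ under $1$ and $2$ are both bisimilar to
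$h$. So $q_i(n)$ is not bisimilar to any $t(k)$ with $t\in L_g$, and
$f_i(n)$ is not absorbed.

Let $n\notin Z_i$, so that $\bar p_i(n)\sim h$. Then
$q_i(n)\sim t_i(n)$, and $f_i(n)$ is absorbed. The successors of
$q'_i(n)$ under $1$ and $2$ are both bisimilar to $h$, so $f'_i(n)$ is
not absorbed. This proves~\eqref{eq:absorb}.

We now show by induction on $m$ that $v_1(m)\sim v_2(k)$ holds exactly
for the pairs $(m,k)$ in the statement. By Lemma~\ref{lem:local}(i),
\[
  v_1(m)\sim v_2(k)\iff
  f_1(m)\sim f_2(k)\text{ and }f'_1(m)\sim f'_2(k).
\]
We evaluate the right-hand side with \eqref{eq:absorb} and
Lemma~\ref{lem:local}.
\begin{itemize}
\item Suppose that exactly one of $m\in Z_1$ and $k\in Z_2$ holds. Then
  exactly one of $f_1(m)$ and $f_2(k)$ is bisimilar to $g$, so
  $v_1(m)\not\sim v_2(k)$. This is as required, since exactly one of the
  two offsets is zero.
\item Suppose $m\in Z_1$ and $k\in Z_2$. Then $f'_1(m)$ and $f'_2(k)$
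  are both bisimilar to $g$, while $f_1(m)$ and $f_2(k)$ are not
  absorbed. Since $p_1(m)$ and $p_2(k)$ are both bisimilar to $h$,
  \[
    v_1(m)\sim v_2(k)\iff q_1(m)\sim q_2(k)\iff s_1(m)\sim s_2(k).
  \]
  This is as required, since the offsets are zero and the bases are $m$
  and $k$.
\item Suppose $m\notin Z_1$ and $k\notin Z_2$, so that $m,k\ge1$. Then
  $f_1(m)$ and $f_2(k)$ are both bisimilar to $g$, while $f'_1(m)$ and
  $f'_2(k)$ are not absorbed. Since $\bar p_1(m)$ and $\bar p_2(k)$ are
  both bisimilar to $h$,
  \[
    v_1(m)\sim v_2(k)\iff q'_1(m)\sim q'_2(k)\iff v_1(m-1)\sim v_2(k-1).
  \]
  Passing to $(m-1,k-1)$ keeps both bases and lowers both offsets by
  one. The induction hypothesis completes the proof. \qed
\end{itemize}
\end{proof}

With this lemma a program can treat a register value $2^y+m$ as a pair
of numbers and change its two components separately. We use this to
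choose $y$ freely and then move $m$ into the exponent, where a counter
machine can read it.

\begin{lemma}\label{lem:choose}
There is a fragment $\mathsf{Choose}$ with the following property. If it
is entered with $\reg=m$, then all its runs are finite, and the values
with which it can reach the exit are exactly the numbers
\[
  2^{\,2^j+m}\qquad\text{with }j\in\nat\text{ and }2^j>m .
\]
\end{lemma}

\begin{proof}
Let $P=\{1,2,4,8,\dots\}$. The sets $Z_\emptyset=\{0\}$, $Z_\nat$ and
$Z_P$ are bidefinable by Lemma~\ref{lem:compute}. We apply
Lemma~\ref{lem:scan} twice. In both cases $T$ is a test by
Lemma~\ref{lem:tests}.

First take $Z_1=\{0\}$, $Z_2=Z_\nat$ and
$T=\{(m,k)\mid k\in Z_P,\ k\notin Z_\emptyset\}$. This gives the test
\[
  J=\{(m,\ 2^y+m)\mid y\in P,\ m<2^y\}.
\]
Then take $Z_1=Z_2=Z_\nat$ and $T=\{(m,k)\mid 2m=k,\ k\notin Z_P\}$.
This gives the test
\[
  U=\{(2^y+s,\ 2^{y+1}+s)\mid s<2^y,\ y+1\notin P\}.
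\]
The fragment is:
\begin{quote}
make a move along $J$;\\
while $\reg\notin Z_\nat$: set $\reg:=\reg-1$, then make a move along $U$.
\end{quote}
The first move produces $2^y+m$ for an arbitrary $y\in P$ with $m<2^y$.
The rest is deterministic. After $i\le m$ rounds of the loop the
register holds $2^{y+i}+(m-i)$, which is in $Z_\nat$ exactly when $i=m$.
For $i<m$, the next round gets stuck exactly when $y+i+1\in P$. So every
run is finite, and the exit is reached if and only if none of
$y+1,\dots,y+m$ is in $P$. As the next element of $P$ after $y$ is $2y$,
this means $m<y$. The value at the exit is then $2^{y+m}$. Finally,
every $y\in P$ with $m<y$ satisfies $m<2^y$ and is thus available in the
first move. \qed
\end{proof}

\section{The Weak and Branching Bisimilarity Problems}\label{sec:main}

We can now search for an infinite sequence one entry at a time.

\begin{lemma}\label{lem:sigma}
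Every set $S\in\Sig$ is definable.
\end{lemma}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:classical}(i). Fix a computable injective
coding $\val(n,\sigma)$ of pairs of a number and a finite sequence, with
decidable range, such that $\val(n,\varepsilon)=2n+1$ for the empty
sequence $\varepsilon$, and $\val(n,\sigma)\in\{2,4,8,\dots\}$ for
$\sigma\ne\varepsilon$. We write $\sigma i$ for $\sigma$ extended by the
entry $i$. Let $\nu(j)$ be the exponent of $2$ in $j+1$. The function
$\nu$ takes every value infinitely often.

Define a total computable function $\varphi$ as follows. Every $y\ge1$
can be written uniquely as $y=2^j+m$ with $m<2^j$. If
$m=\val(n,\sigma)$ for some $n,\sigma$, and $R(n,\sigma\,\nu(j))$ holds,
put
\[
  \varphi(y)=\log_2\val(n,\sigma\,\nu(j))\ \ge 1 .
\]
In all other cases, including $y=0$, put $\varphi(y)=0$. Consider the
following program with initial location $\ell$:
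\begin{quote}
$\reg:=2\reg+1$;\\
repeat forever: $\mathsf{Choose}$; $\mathsf{Comp}_\varphi$; stop if
$\reg=1$.
\end{quote}
Suppose that a round of the loop starts with $\reg=m=\val(n,\sigma)$. By
Lemmas~\ref{lem:choose} and~\ref{lem:compute}, no infinite run stays
within this round, and the values that can reach its last instruction
are the numbers $2^{\varphi(2^j+m)}$ with $2^j>m$. Every $i\in\nat$
equals $\nu(j)$ for some such $j$. Hence the next round can start with
exactly the values $\val(n,\sigma i)$ for which $R(n,\sigma i)$ holds.

On input $n$ the first round starts with $\val(n,\varepsilon)$. So an
infinite run exists if and only if there is an infinite sequence all of
whose non-empty finite prefixes $\sigma$ satisfy $R(n,\sigma)$. Thus
$\Inf(\ell)=S$, and Lemma~\ref{lem:program} applies. \qed
\end{proof}

Normedness can be arranged afterwards.

\begin{lemma}\label{lem:normed}
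Every simple net extends to a normed net on which $\bb$ and $\wb$
coincide and agree with $\sim$ on the original configurations.
\end{lemma}

\begin{proof}
Add a plain state $z$ without rules, and a rule $q\step{c,0}z$ for each
original plain state $q$, where $c$ is a fresh action. The resulting net
$N'$ is simple. It has the same relation $\sim$ on the original
configurations. Indeed, the old relation together with all pairs
$(z(m),z(k))$ is a bisimulation of the new flattening, since it relates
plain configurations only to plain ones. Conversely, the new relation
restricts to a bisimulation of the old flattening.

Let $N''$ be $N'$ with the additional rule $z\step{\tau,-1}z$. Every
configuration of $N''$ can reach $z(0)$, which has no steps, so $N''$ is
normed. Relate each configuration of $N'$ to the same configuration of
$N''$, and each $z(m)$ in $N'$ to each $z(k)$ in $N''$. The symmetric
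closure of this relation is a branching bisimulation on the disjoint
union. Hence $\bb$ and $\wb$ are the same in $N''$ as in $N'$, where
both equal $\sim$ by Lemma~\ref{lem:flat}. \qed
\end{proof}

\begin{theorem}\label{thm:sets}
For $S\subseteq\nat$ the following are equivalent:
\begin{enumerate}[(i)]
\item $S\in\Sig$;
\item $S=\{n\mid p(n)\wb q(0)\}$ for states $p,q$ of some one-counter
  net;
\item $S=\{n\mid p(n)\bb q(0)\}$ for states $p,q$ of some one-counter
  net.
\end{enumerate}
Moreover, one normed net and one pair of states can be chosen for both
(ii) and~(iii).
\end{theorem}

\begin{proof}
If $S\in\Sig$, then Lemma~\ref{lem:sigma} gives a simple net with
$S=\{n\mid p(n)\sim h(0)\}$. Lemma~\ref{lem:normed} turns it into a
normed net for which (ii) and (iii) hold with $q=h$.

Conversely, $x\wb y$ says that there is a set of pairs of configurations
that contains $(x,y)$ and is a weak bisimulation. The step relation is
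decidable and $\Longrightarrow$ is recursively enumerable, uniformly in
the net. So the condition on this set is arithmetical, and $\wb$ is in
$\Sig$, uniformly in the net. The same argument applies to $\bb$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
The weak and the branching bisimilarity problem for one-counter nets are
$\Sig$-complete. There is a fixed normed net on which every relation
$\approx$ with ${\bb}\subseteq{\approx}\subseteq{\wb}$ is
$\Sig$-complete.
\end{theorem}

\begin{proof}
For hardness, let $S$ be $\Sig$-complete and take the normed net
constructed for $S$ in the proof of Theorem~\ref{thm:sets}. On this net
$\bb$, $\approx$ and $\wb$ coincide, and $n\mapsto(p(n),q(0))$ reduces
$S$ to them. Membership in $\Sig$, with the net as part of the input,
was shown in the same proof. \qed
\end{proof}

The upper bound is unaffected by zero tests, so both problems are also
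$\Sig$-complete for one-counter automata.

We end with a consequence for approximants. For a relation $B$, let
$\Phi(B)$ consist of the pairs $(x,y)$ such that every step
$x\step{a}x'$ is matched by some $y\wstep{a}y'$ with $(x',y')\in B$, and
every step $y\step{a}y'$ is matched by some $x\wstep{a}x'$ with
$(x',y')\in B$. The \emph{approximants} of $\wb$ are the stages of the
iteration of $\Phi$ from the full relation. For weak simulation on
one-counter nets, the corresponding iteration converges by stage
$\omega^2$~\cite{HLMT}.

\begin{corollary}\label{cor:ordinal}
On every one-counter net the approximants reach $\wb$ at stage $\CK$ at
the latest. On the net of Theorem~\ref{thm:main} they reach it at no
earlier stage.
\end{corollary}

\begin{proof}
The operator $\Phi$ is monotone and arithmetical, and $\wb$ is its
greatest fixed point. Lemma~\ref{lem:classical}(iii) gives the first
claim. It also shows that convergence at an earlier stage would make
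$\wb$ hyperarithmetical, which contradicts Theorem~\ref{thm:main} and
Lemma~\ref{lem:classical}(ii). \qed
\end{proof}

\section{Conclusion and Future Work}

Weak and branching bisimilarity on one-counter nets are as undecidable
as their definitions allow. Neither a second counter, nor a second stack
symbol, nor a zero test is needed, and every $\Sig$ set occurs without
any coding as a set of counter values. The reason is that absorption by
a silent step can hide one part of the counter value while keeping
another part observable.

Theorem~\ref{thm:sets} describes what happens when one of the two
configurations is fixed. We do not have a description of the binary
relations $\{(m,k)\mid p(m)\wb q(k)\}$. Our hubs also move the counter
silently in both directions. The degree of the problem for nets whose
silent rules never decrement the counter is not settled by our
construction.

\end{document}
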